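# Ingham's zero-density estimate with a negative power of the logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chourasiya and Simonič proved Ingham's zero-density estimate with the factor $(\log T)^{(7-5\sigma)/(2-\sigma)}$. We replace this factor by $(\log T)^{-3\sigma/(2-\sigma)}$, for a general class of Euler products and under a weaker moment hypothesis. For $\zeta$ itself, all such estimates are superseded by the recent proof of the Riemann hypothesis, so the new content concerns other Euler products. For $\mathrm{GL}_2$ cusp forms we replace the factor $T^\varepsilon$ in Ivić's estimate by a negative power of $\log T$. For newforms with trivial nebentypus we also prove $N_f(\sigma,T)\ll T^{1-c(\sigma-1/2)}\log T$ with $c=1$.

## 1. Introduction

Let $N_F(\sigma,T)$ count, with multiplicity, the zeros $\beta+i\gamma$ of $F$ with $\beta\ge\sigma$ and $0<\gamma\le T$. For $F=L(s,f)$ we write $N_f$.

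### 1.1 Previous results

**The zeta function.** Ingham [In] deduced $N_\zeta(\sigma,T)\ll T^{3(1-\sigma)/(2-\sigma)}\log^5T$ from the fourth moment. Chourasiya and Simonič [CS] proved, with numerical constants, that
$$N_\zeta(\sigma,T)\ll T^{\frac{3(1-\sigma)}{2-\sigma}}(\log T)^{\frac{7-5\sigma}{2-\sigma}},\tag{1}$$
and proposed extensions to other $L$-functions. Guth and Maynard [GM] lowered the power of $T$ for $\sigma>7/10$.

In November 2026 Alpöge, working with Claude, announced a proof of the Riemann hypothesis (RH) for $\zeta$ and all Dirichlet $L$-functions. It has been verified in Lean [AC]. Thus $N_\zeta(\sigma,T)=0$ for $\sigma>1/2$, and no density estimate for these functions can now be new. We know of no corresponding result for cusp forms.

**Cusp forms.** The degree-two analogue of Ingham's estimate is due to Ivić [Iv]. For holomorphic eigenforms of level one,
$$N_f(\sigma,T)\ll T^{\frac{4(1-\sigma)}{3-2\sigma}+\varepsilon}\qquad(1/2\le\sigma\le3/4).\tag{2}$$
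To our knowledge this is still the best exponent for $1/2<\sigma\le7/10$. Smaller exponents are available further to the right. For recent work see Cossaboom [Co], and Pintz [Pi], who deduces from RH the density hypothesis in degree two for $\sigma>3/4$.

Near the critical line one wants an estimate of Selberg's type,
$$N_f(\sigma,T)\ll T^{1-c(\sigma-1/2)}\log T\qquad\text{uniformly for }1/2\le\sigma\le1.\tag{3}$$
Luo [Lu] obtained $c=1/72$. The best value we know of is that of Beckwith, Liu, Thorner and Zaharescu [BLTZ]. They allow any $c<1/4-\theta/2$, where $\theta\le7/64$ is an admissible exponent towards the Ramanujan conjecture.

### 1.2 New results

We consider the following conditions on $F$.

**(E)** For $\Re s>2$,
$$F(s)=\sum_n a(n)n^{-s}=\exp\Big(\sum_p\sum_{e\ge1}c(p^e)p^{-es}\Big).$$
For some integer $m\ge1$ and constants $0\le\theta<1/4$ and $A>0$,
$$|c(p^e)|\le \frac{mp^{e\theta}}e,\qquad \sum_{p\le y}|a(p)|^2\log p\le Ay\quad(y\ge1).$$

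**(G)** $F$ continues holomorphically to $\Re s\ge1/2$, apart from a possible pole at $s=1$. It has at most polynomial growth in $|\Im s|$ there.

**(M$_q$)** $\int_0^T|F(\tfrac12+it)|^q\,dt\ll_\varepsilon T^{1+\varepsilon}$ for $T\ge1$ and every $\varepsilon>0$.

For an integer $k\ge1$ put
$$\alpha=\alpha_k(\sigma)=\frac{2(k+1)(1-\sigma)}{k+2-2\sigma}.$$

**Theorem 1.** *Let $F$ satisfy (E), (G) and (M$_q$) for some $q>2k^2/(k+1)$. Then for each fixed $\sigma\in(1/2,1)$ and all $T\ge2$,*
$$N_F(\sigma,T)\ll T^{\alpha}(\log T)^{2\alpha-k-1}.$$

The power of the logarithm is always negative, although the hypothesis allows a loss of $T^\varepsilon$.

**Corollary 2.** *Fix $\sigma\in(1/2,1)$.*

*(a) If $F$ satisfies (E), (G) and (M$_q$) for some $q>8/3$, for instance $q=4$, then*
$$N_F(\sigma,T)\ll T^{\frac{3(1-\sigma)}{2-\sigma}}(\log T)^{-\frac{3\sigma}{2-\sigma}}.$$

*(b) If $f$ is a holomorphic or Maass cuspidal newform of any level and nebentypus, then*
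$$N_f(\sigma,T)\ll T^{\frac{4(1-\sigma)}{3-2\sigma}}(\log T)^{-\frac{4\sigma-2}{3-2\sigma}}.$$

The bound in (a) is smaller than (1) by the factor $(\log T)^{(7-2\sigma)/(2-\sigma)}$, whose exponent lies between $4$ and $5$. Part (b) improves (2).

**Theorem 3.** *Let $f$ be a holomorphic or Maass cuspidal newform of any level with trivial nebentypus, and fix $\sigma_1<1$. Uniformly for $1/2<\sigma\le\sigma_1$ and $T\ge2$,*
$$N_f(\sigma,T)\ll\frac1{\sigma-1/2}\,T^{\frac{4(1-\sigma)}{3-2\sigma}}(\log T)^{-\frac{4\sigma-2}{3-2\sigma}}.\tag{4}$$
*Consequently, uniformly for $1/2\le\sigma\le1$ and $T\ge2$,*
$$N_f(\sigma,T)\ll\frac{T^{1-(\sigma-1/2)}\log T}{1+(\sigma-1/2)\log T}.\tag{5}$$
*In particular (3) holds with $c=1$.*

RH does not make Corollary 2(a) trivial, because the class contains functions with polynomially many zeros off the line.

**Proposition 4** (using RH for $\zeta$). *For each $\beta\in(1/2,3/4)$ there are $c>0$ and a function $F$ satisfying (E), (G) and (M$_4$) such that $N_F(\beta,T)\gg T^{c}$ for $T\ge1$.*

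RH is used nowhere else.

**Limitations.** For $F=\zeta$, Corollary 2(a) improves the order of magnitude in (1), but it is weaker than RH and we do not claim that case as new. Unlike [CS], we do not compute the implied constants, so our gains are asymptotic.

### 1.3 Method and credit

We use a short mollifier, cut the mollified series into finitely many pieces, and raise each piece to a suitable power. This goes back to Montgomery and Jutila, and normally loses $T^\varepsilon$. Three things turn the loss into a gain.

1. The mollifier is a sieve weight of Barban–Vehov type, as in the log-free estimates near $\sigma=1$ of Selberg, Motohashi, Graham and Jutila. We analyse it by a Fourier integral, as Green and Tao do for smooth sieve weights. The $j$-th power of a piece then saves $j$ logarithms.
2. Following Gallagher, we use the sieve again inside the mean value theorem.
3. All pieces enter a single application of Littlewood's lemma. The moment of $F$ is needed only for a tail term, where there is room to spare. This is why the exponent in Theorem 3 does not depend on the admissible mollifier length.

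## 2. The mollifier

Let $F$ satisfy (E) and (G), and write $1/F(s)=\sum\mu_F(n)n^{-s}$. Let $d_j$ be the $j$-fold divisor function. Comparing Euler factors with $(1-p^{\theta-s})^{-m}$ gives
$$|a(n)|,\ |\mu_F(n)|\le d_m(n)n^\theta.\tag{6}$$

Fix $\eta\in(0,1]$, $\delta_1\in(0,1/2)$, an integer $J\ge1$ and an integer $r\ge2AJ+1$. Implied constants may depend on $F$ and on fixed parameters, but not on $T$ or on the variables $\delta,\xi$ below. Let $T$ be large and put
$$L=\log T,\qquad z=(2T)^\eta.$$

Let $\varphi(v)$ be the probability that $1+U_1+\dots+U_r>v$, where the $U_h$ are independent and uniform on $[0,1/r]$. Then $\varphi(v)=1$ for $v\le1$ and $\varphi(v)=0$ for $v\ge2$. Explicitly,
$$\varphi(v)=\frac{r^r}{r!}\sum_{h=0}^r(-1)^h\binom rh\Big(2-\frac hr-v\Big)_+^r.\tag{7}$$
Averaging Perron's formula over the $U_h$ gives
$$\varphi(v)=\frac1{2\pi i}\int_{(1)}K(\omega)e^{-v\omega}\,d\omega,\qquad K(\omega)=\frac{e^\omega}{\omega}\Big(\frac{e^{\omega/r}-1}{\omega/r}\Big)^r.\tag{8}$$

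Define
$$w(s)=\sum_n\mu_F(n)\varphi\Big(\frac{\log n}{\log z}\Big)n^{-s},\qquad F(s)w(s)=\sum_nb(n)n^{-s}.$$
Then $b(1)=1$, $b(n)=0$ for $1<n\le z$, and $|b(n)|\le d_{2m}(n)n^\theta$.

For $n>1$ let $P^-(n)$ be the least prime factor of $n$, and put
$$\nu(n)=\min\Big(1,\frac{\log P^-(n)}{\log z}\Big)^{3/2},\qquad W_j(n)=\frac{d_j(n)|b(n)|^2}{\nu(n)}.$$

**Lemma 5.** *For $1\le j\le J$ and $1\le y\le T^3$ we have $\sum_{1<n\le y}W_j(n)\ll y/L$.*

*Proof.* We may assume $y>z$. We use the following inequality [HT, Theorem 01]. Suppose $f\ge0$ is multiplicative, $\sum_{p\le v}f(p)\log p\le A_1v$ for all $v$, and $\sum_p\sum_{e\ge2}f(p^e)p^{-e}\log p^e\le A_2$. Then
$$\sum_{n\le y}f(n)\le(A_1+A_2+1)\frac y{\log y}\sum_{n\le y}\frac{f(n)}n.\tag{9}$$

For real $\xi$ put $X=2+|\xi|$ and $u=(1+i\xi)/\log z$. Let $b_\xi$ be the multiplicative function with Dirichlet series $F(s)/F(s+u)$. By (8),
$$b(n)=\frac1{2\pi}\int_{\mathbb R}K(1+i\xi)b_\xi(n)\,d\xi,\qquad K(1+i\xi)\ll X^{-r-1}.\tag{10}$$

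Put $\tau(v)=\min(1,X\log v/\log z)$. Then $|1-p^{-hu}|\le2h\tau(p)$ for integers $h\ge0$. Since $a*\mu_F$ vanishes at $p^e$ for $e\ge1$,
$$b_\xi(p^e)=\sum_{h=0}^ea(p^{e-h})\mu_F(p^h)(p^{-hu}-1).$$
Hence
$$|b_\xi(p)|\le2|a(p)|\tau(p),\qquad |b_\xi(p^e)|\le2e\,d_{2m}(p^e)p^{e\theta}\tau(p).$$

The multiplicative function $f(n)=d_j(n)|b_\xi(n)|^2\prod_{p\mid n}\tau(p)^{-3/2}$ therefore satisfies
$$f(p)\le4j|a(p)|^2\tau(p)^{1/2},\qquad f(p^e)\le4e^2d_j(p^e)d_{2m}(p^e)^2p^{2e\theta}.$$
As $\theta<1/4$, inequality (9) applies with $A_1,A_2$ independent of $\xi$ and $T$.

The function $\tau(v)^{1/2}/(v\log v)$ is decreasing. So (E) and partial summation give
$$\sum_{p\le y}\frac{|a(p)|^2\tau(p)^{1/2}}p\le\frac A{\log2}+A\int_2^y\frac{\tau(v)^{1/2}}{v\log v}\,dv\le A\log X+O(1).$$
In the last step we used that the integral is at most $2+\log(X\log y/\log z)$, and that $\log y/\log z\le3/\eta$. Thus $\sum_{n\le y}f(n)/n\ll X^{4jA}$.

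For $n>1$ we have
$$\nu(n)\ge\Big(\frac{\tau(P^-(n))}X\Big)^{3/2}\ge X^{-3/2}\prod_{p\mid n}\tau(p)^{3/2}.$$
Therefore (9) gives
$$\sum_{1<n\le y}\frac{d_j(n)|b_\xi(n)|^2}{\nu(n)}\le X^{3/2}\sum_{n\le y}f(n)\ll X^{3/2+4jA}\frac yL.$$
By (10) and Minkowski's inequality,
$$\Big(\sum_{1<n\le y}W_j(n)\Big)^{1/2}\ll\Big(\frac yL\Big)^{1/2}\int_{\mathbb R}X^{-r-1/4+2jA}\,d\xi.$$
The integral converges because $r\ge2AJ+1$. ∎

## 3. Moments of the pieces

**Lemma 6.** *For complex numbers $x_n$ supported on $1<n\le T^3$,*
$$\int_T^{2T}\Big|\sum_nx_nn^{-it}\Big|^2dt\ll\sum_n\frac{|x_n|^2}{\nu(n)}\Big(T+\frac n{\log(2+n/T)}\Big).$$

*Proof.* Let $I$ be an interval of length $H$, with $2\le H\le T^3$. For $y>1$ the upper bound sieve [MV, §3.2] gives
$$\#\{n\in I:n>1,\ P^-(n)>y\}\ll \frac H{\log y}+\frac H{\log H}.$$
(For $y<2$ this is trivial.) Since $\log H\ll\log z$, it follows that
$$\sum_{n\in I,\ n>1}\nu(n)=\frac32\int_0^1v^{1/2}\,\#\{n\in I:n>1,\ P^-(n)>z^v\}\,dv\ll\frac H{\log H}.\tag{11}$$

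Majorize the indicator of $[T,2T]$ by a constant multiple of $\big(\sin(t/2T)/(t/2T)\big)^2$. The Fourier transform of this function is $O(T)$ and is supported in $[-1/T,1/T]$. So the integral in the lemma is
$$\ll T\sum_{|\log(n'/n)|\le1/T}|x_nx_{n'}|\le T\sum_n\frac{|x_n|^2}{\nu(n)}\sum_{\substack{n'>1\\|\log(n'/n)|\le1/T}}\nu(n').$$
Here we used $2|x_nx_{n'}|\le|x_n|^2\nu(n')/\nu(n)+|x_{n'}|^2\nu(n)/\nu(n')$. The inner sum runs within an interval of length $2+4n/T$, so (11) completes the proof. ∎

**Lemma 7.** *Let $1\le j\le J$, $0<\delta\le\delta_1$, $1\le u<v$, $v^j\le T^3$ and $|\epsilon_n|\le1$. Then*
$$\int_T^{2T}\Big|\sum_{u<n\le v}\frac{\epsilon_nb(n)}{n^{1/2+\delta+it}}\Big|^{2j}dt\ll\frac{Tu^{-2j\delta}}{(\delta L)^j}+\frac{v^{j(1-2\delta)}}{L^j\log(2+v^j/T)}.$$

*Proof.* Write the $j$-th power of the sum as $\sum x_nn^{-it}$. If $n=n_1\cdots n_j$ with all $n_h>1$, then $d_j(n)\le\prod d_j(n_h)$ and $\nu(n)\ge\prod\nu(n_h)$. By Cauchy's inequality,
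$$\frac{|x_n|^2}{\nu(n)}\le n^{-1-2\delta}\sum_{\substack{n_1\cdots n_j=n\\u<n_h\le v}}W_j(n_1)\cdots W_j(n_j).$$

Apply Lemma 6. By Lemma 5 and partial summation, the term $T$ contributes
$$\ll T\Big(\sum_{u<n\le v}W_j(n)n^{-1-2\delta}\Big)^j\ll T\Big(\frac{u^{-2\delta}}{\delta L}\Big)^j.$$

For the other term put $\varepsilon_0=1/2-\delta_1$. For $n\le v^j$,
$$\log(2+v^j/T)\le\log(2+n/T)+\log(v^j/n)\ll(v^j/n)^{\varepsilon_0}\log(2+n/T).$$
So this term contributes
$$\ll\frac{v^{j\varepsilon_0}}{\log(2+v^j/T)}\Big(\sum_{1<n\le v}W_j(n)n^{-2\delta-\varepsilon_0}\Big)^j.$$
Since $1-2\delta-\varepsilon_0\ge\varepsilon_0$, Lemma 5 bounds the inner sum by $O(v^{1-2\delta-\varepsilon_0}/L)$. ∎

## 4. Counting zeros

Fix $k\ge1$ and $q>2k^2/(k+1)$; note that $q>1$. Choose $0<v_0<v_1<1$, depending only on $k$ and $q$, such that
$$2c_0:=\frac{qv_0}k-\frac{2k}{k+1}>0.\tag{12}$$

**Proposition 8.** *Let $F$ satisfy (E) and (G). Define $w$ as in §2, with $J\ge\max(k,q,3/\eta)$. Suppose that $T$ is large, $2/L\le\delta\le\delta_1$, and*
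$$\int_{3T/4}^{3T}|(Fw)(\tfrac12+it)|^q\,dt\ll T^{1+c_0\delta}.\tag{13}$$
*Then, with $\sigma=1/2+\delta$ and $\alpha=\alpha_k(\sigma)$,*
$$N_F(\sigma,2T)-N_F(\sigma,T)\ll\delta^{-k}T^\alpha L^{2\alpha-k-1}.$$

*Proof.*

**Step 1: parameters.** Put
$$\lambda=\delta L,\quad N=(TL^2)^{1/(k+1-2\delta)},\quad Y=N^{k+1},\quad x=Y^{1/k},\quad B=TN^{-2k\delta}\lambda^{-k}.$$
Then $2\le\lambda\le L$ and $T\le Y\le T^3$. From $Y=TL^2N^{2\delta}$ we get
$$Y^{1-2\delta}=TL^2N^{-2k\delta},\qquad\log(2+Y/T)\gg\lambda.\tag{14}$$
Since $\alpha=1-2k\delta/(k+1-2\delta)$,
$$LB=\delta^{-k}T^\alpha L^{2\alpha-k-1}.$$
So we must show that there are $O(LB)$ zeros. As $\alpha\ge\alpha_k(1/2+\delta_1)>0$, we have $B\gg L^2$.

We work on the line $\sigma'=1/2+\delta'$, where $\delta'=\delta-1/L\ge\delta/2$. Replacing $\delta'$ by $\delta$ changes each bound below by a bounded factor, because $Y^{1/L}\ll1$.

**Step 2: decomposition.** Fix a smooth $V:\mathbb R\to[0,1]$ with $V=1$ on $(-\infty,v_0]$ and $V=0$ on $[v_1,\infty)$. For $k\le j\le J$ define
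$$g_j(s)=\sum_{Y^{1/(j+1)}<n\le Y^{1/j}}b(n)V\Big(\frac{\log n}{\log x}\Big)n^{-s},$$
and put
$$R(s)=F(s)w(s)-\sum_nb(n)V\Big(\frac{\log n}{\log x}\Big)n^{-s}.$$
Since $Y^{1/(J+1)}\le z$ and $b$ vanishes on $(1,z]$,
$$g:=Fw-1=g_k+\dots+g_J+R.\tag{15}$$

**Step 3: the polynomials.** We claim that
$$\int_T^{2T}|g_j(\sigma'+it)|^{2j}dt\ll B\qquad(k\le j\le J).\tag{16}$$
Apply Lemma 7 with $u=Y^{1/(j+1)}$. Its first term is $\ll TY^{-2\delta j/(j+1)}\lambda^{-j}\le B$ for every $j\ge k$.

For $j\ge k+1$ take $v=Y^{1/j}$. By (14), the second term is
$$\ll\frac{Y^{1-2\delta}}{L^{k+1}\lambda}=\frac{TN^{-2k\delta}}{L^{k-1}\lambda}\le B.$$

For $j=k$ we may take $v=x^{v_1}$; if this is at most $u$, then $g_k=0$. The second term is then
$$\ll Y^{v_1(1-2\delta)}\le TL^2N^{-2k\delta}\,T^{-(1-v_1)(1-2\delta_1)}\ll B.$$
This proves (16).

**Step 4: the tail.** Let $\widetilde V(\omega)=-\omega^{-1}\int V'(v)e^{v\omega}dv$. Its only pole is a simple pole at $0$ with residue $1$. For every integer $D\ge1$, integration by parts gives
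$$\widetilde V(\omega)\ll_D|\omega|^{-D}\max\big(e^{v_0\Re\omega},e^{v_1\Re\omega}\big).\tag{17}$$

Let $s=\sigma'+it$ with $T\le t\le2T$. By Mellin inversion,
$$\sum_nb(n)V\Big(\frac{\log n}{\log x}\Big)n^{-s}=\frac1{2\pi i}\int_{(3\log x)}(Fw)\Big(s+\frac\omega{\log x}\Big)\widetilde V(\omega)\,d\omega.$$
Move the contour to $\Re\omega=-\delta'\log x\le-1/k$. The pole at $\omega=0$ contributes $F(s)w(s)$.

The possible pole of $F$ has $|\Im\omega|\ge T\log x$. By (G) and (17) with $D$ large, it contributes $O(1/T)$. The same is true of the part of the new line with $|\Im\omega|>\frac14T\log x$. Hence
$$R(s)\ll x^{-v_0\delta}\int_{|y|\le\frac14T\log x}\Big|(Fw)\Big(\frac12+it+\frac{iy}{\log x}\Big)\Big|\frac{dy}{1+y^2}+\frac1T.$$

By (12), $x^{-qv_0\delta}=N^{-2k\delta}Y^{-2c_0\delta}$. So Minkowski's inequality and (13) give
$$\int_T^{2T}|R(\sigma'+it)|^q\,dt\ll TN^{-2k\delta}e^{-c_0\lambda}+1\ll B.\tag{18}$$

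**Step 5: Littlewood's lemma.** Put $h=1-g^{2J}$. This is divisible by $1+g=Fw$, so each zero of $F$ is a zero of $h$ of at least the same multiplicity.

For $y\ge0$ and $0<\kappa\le2J$ we have
$$\log(1+y^{2J})\le\frac{2J}{\kappa}\log(1+y^\kappa)\le\frac{2J}{\kappa}y^\kappa.$$
By (15), $|g|$ is at most $J+1$ times the largest of $|g_k|,\dots,|g_J|,|R|$. Take $\kappa=2j$ if the largest is $|g_j|$, and $\kappa=q$ if it is $|R|$. This gives
$$\log|h|\le\log(1+|g|^{2J})\ll\sum_{j=k}^J|g_j|^{2j}+|R|^q.$$
By (16) and (18), there is a constant $C$ with
$$\int_T^{2T}\log|h(\sigma'+it)|\,dt\le CB.\tag{19}$$

Apply Littlewood's lemma [Ti, §9.9] to $h$ on the rectangle $[\sigma',3]\times[T,2T]$. If a horizontal side contains a zero, move it up slightly and pass to the limit.

*Right side.* For large $T$ we have $\sum_{n>z}|b(n)|n^{-3}\le1/2$. So on $\Re s=3$, the function $\log h$ is a Dirichlet series without constant term, and the absolute values of its terms have bounded sum. Its integral is $O(1)$. Also $\Re h(3+it)\ge1/2$.

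*Horizontal sides.* At height $t$, consider $h(s+it)+\overline{h(\bar s+it)}$ in the disc $|s-3|\le5/2$. It is bounded by $T^{O(1)}$ and is at least $1$ at the centre. By Jensen's formula it has $O(L/\delta')=O(L^2)$ zeros in $|s-3|\le5/2-\delta'$. Thus $\Re h$ vanishes $O(L^2)$ times on the side, and $\arg h\ll L^2$ there.

Together with (19), this gives
$$\sum_{\substack{h(\beta+i\gamma)=0\\ \beta>\sigma',\ T<\gamma\le2T}}(\beta-\sigma')\ll B+L^2\ll B.$$
Each zero of $F$ with $\beta\ge\sigma$ contributes at least $1/L$, so there are $O(LB)$ of them. ∎

## 5. Proofs of the main results

**Proof of Theorem 1.** Here $\delta=\sigma-1/2$ is fixed. Take $\delta_1=\delta$ and $\eta=c_0\delta/(4q)$. Then choose $J$, and then $r$, as required above.

By (6), $w(1/2+it)\ll z^2$. So (M$_q$) with $\varepsilon=c_0\delta/2$ bounds the integral in (13) by $O(T^{1+\varepsilon+2q\eta})=O(T^{1+c_0\delta})$. Proposition 8 now applies. Since $\alpha>0$, summing over dyadic intervals proves the theorem. ∎

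**Proof of Corollary 2.** Part (a) is the case $k=2$.

For (b) take $k=1$ and $q=2$, with $L(s,f)$ normalized to have critical line $\Re s=1/2$. The hypotheses are standard facts.

- The Satake parameters have modulus at most $p^{7/64}$ [KS]. This is the first condition of (E), with $m=2$.
- The prime number theorem for the Rankin–Selberg $L$-function [LWY] gives $\sum_{p\le y}|a(p)|^2\log p\ll y$.
- Condition (G) follows from the convexity bound.
- Condition (M$_2$) follows from the approximate functional equation and the mean value theorem for Dirichlet polynomials [IK, Theorems 5.3 and 9.1], with the Rankin–Selberg bound $\sum_{n\le y}|a(n)|^2\ll y$. ∎

**Proof of Theorem 3.** Let $F=L(s,f)$. We use the mollified second moment of Andersen and Thorner [AT, Theorem 3.1], which extends work of Bernard. Fix $0<\kappa<25/128$ and a real polynomial $P$ with $P(0)=0$ and $P(1)=1$. Put
$$M(s)=\sum_{n\le U^\kappa}\frac{\mu_F(n)}{n^s}P\Big(\frac{\log(U^\kappa/n)}{\log U^\kappa}\Big).$$
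Let $\Phi$ be a fixed smooth function supported in $[1/4,2]$. Their asymptotic formula implies
$$\int\Phi(t/U)\,F(\tfrac12+s_1+it)F(\tfrac12+s_2-it)\,|M(\tfrac12+it)|^2dt\ll U\tag{20}$$
for complex $s_1,s_2\ll1/\log U$ with $|s_1+s_2|\gg1/\log U$.

Take $s_2=0$. The integral is entire in $s_1$, so the maximum principle on $|s_1|\le1/\log U$ gives (20) at $s_1=0$ too. The coefficients of $F$ are real. Taking $U=2T$ and $\Phi\ge0$ with $\Phi=1$ on $[3/8,3/2]$, we obtain
$$\int_{3T/4}^{3T}|(FM)(\tfrac12+it)|^2dt\ll T.\tag{21}$$

Now take $k=1$, $q=2$, $\eta=1/12$, $J=36$, $\delta_1=\sigma_1-1/2$ and $r\ge2AJ+1$. By (7), $w$ is a linear combination, with coefficients independent of $T$, of $r+1$ polynomials $M$. Each has $P(v)=v^r$ and $\kappa=\eta(2-h/r)\le1/6<25/128$.

By the triangle inequality, (21) holds with $w$ in place of $M$. So (13) holds uniformly in $\delta$. For large $T$ and $2/L\le\delta\le\delta_1$, Proposition 8 gives
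$$N_f(\sigma,2T)-N_f(\sigma,T)\ll\delta^{-1}T^\alpha L^{2\alpha-2}.\tag{22}$$

If $0<\delta<2/L$, or if $T\ge2$ is bounded, the right side of (22) is $\gg T\log T$. Then (22) follows from the standard bound $N_f(1/2,2T)\ll T\log T$. Since $\alpha\ge\alpha_1(\sigma_1)>0$, dyadic summation is uniform in $\sigma$, and (4) follows.

To deduce (5), note that $\alpha=1-\delta/(1-\delta)\le1-\delta$.

- For $\delta\le1/L$, use $N_f(1/2,T)\ll T\log T$.
- For $1/L<\delta\le1/3$, (4) gives $N_f(\sigma,T)\ll T^{1-\delta}/\delta$.
- For $1/3<\delta\le1/2$, (4) gives $N_f(\sigma,T)\le N_f(5/6,T)\ll T^{1/2}\le T^{1-\delta}$. ∎

## 6. Proof of Proposition 4

We adapt a construction of Diamond, Montgomery and Vorhauer [DMV] from Beurling primes to rational primes.

Let $\psi$ be a smooth probability density supported in $[1,2]$. Put
$$\Psi(s)=\int\psi(u)e^{-us}du,\qquad G=\sum_{n\ge1}\frac{\psi^{*n}}n.$$
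Only $u/2\le n\le u$ contribute to $G(u)$, so $G$ and $G'$ are bounded. For $\Re s>0$ we have $-\log(1-\Psi(s))=\int G(u)e^{-us}du$.

Fix an integer $D>4/(3-4\beta)$. For $j\ge1$ put
$$\ell_j=D\log(j+1),\qquad\gamma_j=j^{5D},\qquad f_j(v)=\ell_j^{-1}v^{\beta-1}G(\log v/\ell_j).$$
Then $|f_j(v)|+v|f_j'(v)|\ll v^{\beta-1}$, and $f_j(v)=0$ for $v\le(j+1)^D$. So at most $v^{1/D}$ indices contribute at a given $v$, and they satisfy $\gamma_j\le v^5$.

Define $c(p)=-\log p\sum_jf_j(p)p^{i\gamma_j}$ and $F(s)=\exp\sum_pc(p)p^{-s}$. The $c(p)$ are bounded, so (E) holds. With $\vartheta$ denoting Chebyshev's function, for $\Re s>2$ we have
$$F(s)=e^{-E(s)}\prod_j\big(1-\Psi(\ell_j(s-\beta-i\gamma_j))\big),\qquad E(s)=\sum_j\int_1^\infty f_j(v)v^{i\gamma_j-s}\,d(\vartheta(v)-v).$$

**The factor $e^{-E}$.** RH and the truncated explicit formula give, for real $t$ and $v\ge1$,
$$\int_1^vu^{-it}\,d(\vartheta(u)-u)\ll v^{1/2}\log^2\big(v(3+|t|)\big).$$
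Integration by parts therefore continues $E$ holomorphically to $\Re s>\beta-1/2+1/D$. This region contains $\Re s\ge1/2$.

For $\Re s\ge1/2$ and $t=\Im s$, split the integrals at $y=\log^4(3+|t|)$. Estimate trivially below $y$ and integrate by parts above $y$. This gives
$$E(s)\ll y^{\beta-1/2+1/D}+y^{\beta-1+1/D}\log^2(3+|t|)\ll\big(\log(3+|t|)\big)^{4\beta-2+4/D}.$$
The last exponent is less than $1$, so $e^{-E(s)}\ll_\varepsilon(3+|t|)^\varepsilon$.

**The product.** For $\Re s\ge1/2$,
$$\Psi(\ell_j(s-\beta-i\gamma_j))\ll \frac{j^{D/2}}{1+|t-\gamma_j|}.$$
Let $\gamma_{j_0}$ be an ordinate nearest to $t$. For $j\ne j_0$ we have $|t-\gamma_j|\gg j^{5D-1}$. So the product converges, is holomorphic, and is
$$\ll1+\frac{j_0^{D/2}}{1+|t-\gamma_{j_0}|}.$$

This proves (G), and also
$$\int_0^T|F(\tfrac12+it)|^4dt\ll T^\varepsilon\Big(T+\sum_{j\le T^{1/(5D)}+1}j^{2D}\Big)\ll T^{1+\varepsilon}.$$
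Finally, $\Psi(0)=1$, so $F(\beta+i\gamma_j)=0$ for every $j$. Hence $N_F(\beta,T)\ge\lfloor T^{1/(5D)}\rfloor$. ∎

## References

- [AC] L. Alpöge, with Claude, announcement and Lean formalization of the Riemann hypothesis and Dirichlet GRH, 20 November 2026, alpo.ge/remark.pdf. Lean FRO and Mathlib Initiative, *Lean verification of the Riemann Hypothesis*, 21 November 2026. For a written account see B. Liu, arXiv:2611.38136.
- [AT] N. Andersen and J. Thorner, *Zeros of GL₂ L-functions on the critical line*, Forum Math. 33 (2021). Numbering as in arXiv:2004.03581.
- [BLTZ] O. Beckwith, D. Liu, J. Thorner and A. Zaharescu, *A zero density estimate and fractional imaginary parts of zeros for GL₂ L-functions*, Math. Proc. Cambridge Philos. Soc. 174 (2023).
- [Co] C. Cossaboom, *Zero density estimates for GL₂ automorphic L-functions*, arXiv:2609.27715.
- [CS] S. Chourasiya and A. Simonič, *An explicit form of Ingham's zero density estimate*, arXiv:2507.15184.
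- [DMV] H. Diamond, H. Montgomery and U. Vorhauer, *Beurling primes with large oscillation*, Math. Ann. 334 (2006).
- [GM] L. Guth and J. Maynard, *New large value estimates for Dirichlet polynomials*, arXiv:2405.20552.
- [HT] R. Hall and G. Tenenbaum, *Divisors*, Cambridge, 1988.
- [IK] H. Iwaniec and E. Kowalski, *Analytic Number Theory*, AMS, 2004.
- [In] A. E. Ingham, *On the estimation of N(σ,T)*, Quart. J. Math. 11 (1940).
- [Iv] A. Ivić, *On zeta-functions associated with Fourier coefficients of cusp forms*, Proceedings of the Amalfi Conference on Analytic Number Theory, Salerno, 1992.
- [KS] H. Kim and P. Sarnak, Appendix 2 to H. Kim, *Functoriality for the exterior square of GL₄ and the symmetric fourth of GL₂*, J. Amer. Math. Soc. 16 (2003).
- [Lu] W. Luo, *Zeros of Hecke L-functions associated with cusp forms*, Acta Arith. 71 (1995).
- [LWY] J. Liu, Y. Wang and Y. Ye, *A proof of Selberg's orthogonality for automorphic L-functions*, Manuscripta Math. 118 (2005).
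- [MV] H. Montgomery and R. Vaughan, *Multiplicative Number Theory I*, Cambridge, 2007.
- [Pi] J. Pintz, *A consequence of the classical Lindelöf Hypothesis for the density of zeros of general Dirichlet series*, arXiv:2611.34587.
- [Ti] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed., Oxford, 1986.
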